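\documentclass[twoside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{DEF}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\V}{\mathcal V}
\newcommand{\Vd}{\dot{\mathcal V}}
\newcommand{\Vt}{\tilde{\mathcal V}}
\newcommand{\W}{\mathcal W}
\newcommand{\Wd}{\dot{\mathcal W}}
\newcommand{\Wh}{\hat{\mathcal W}}
\newcommand{\Rd}{\dot R}
\newcommand{\Rx}{R^{\times}}
\newcommand{\hw}{\hat w}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\sg}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\supp}{supp}
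\DeclareMathOperator{\Inc}{Inc}

\begin{document}

\title[Presentation by conjugation]{Extended affine Weyl groups:\\
a short proof of the criteria for the\\ presentation by conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Azam and Shahsanaei characterized in six ways the reduced non-simply laced
extended affine Weyl groups that have the presentation by conjugation. We give
a short proof of their theorem which treats all types together. Apart from
elementary facts on finite root systems, the only result on Weyl groups that it
uses is the Coxeter presentation of an affine Weyl group.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{\bf Introduction}

The Weyl group $\W$ of an extended affine root system $R$ is generated by the
reflections $w_\al$, where $\al$ runs over the set $\Rx$ of non-isotropic roots.
These reflections satisfy
\[
w_\al^2=1,\qquad w_\al w_\be w_\al=w_{w_\al(\be)}\qquad(\al,\be\in\Rx).
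\]
The abstract group $\Wh$ defined by these relations therefore comes with an
epimorphism $\psi:\Wh\to\W$. One says that $\W$ has the \emph{presentation by
conjugation} when $\W\cong\Wh$. The first results on this property established
it for
\begin{itemize}
\item finite and affine root systems \cite{St}, \cite[Proposition 5.3.3]{MP};
\item simply laced systems of rank at least two \cite{K};
\item systems of index zero \cite{A1} and reduced systems of nullity two
\cite{A2}.
\end{itemize}
It fails in general. Hofmann \cite{H1} proved that $\psi$ is injective exactly
when $R$ is minimal. He later identified $\ker\psi$ with the kernel of the
induced map of abelianizations \cite{H2}, and deduced a linear criterion in type
$A_1$ \cite{H3}. Azam and Shahsanaei computed $\ker\psi$ in terms of integral
collections, first in type $A_1$ \cite{AS1} and then in types $B_\ell$,
$C_\ell$, $F_4$ and $G_2$ \cite{AS3}. A further description of minimality, by
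reflectable bases, is given in \cite{APT}.

Our subject is the main theorem of \cite{AS3}, numbered 2.33 there, which asserts
the equivalence of seven conditions. Its proof in \cite{AS3} rests on an explicit
table of commutators in $\Wh$, obtained either from the nullity two theorem of
\cite{A2} or by a calculation in six cases. It also draws on the structure theory
of $\W$ from \cite{A1,AS2} and on Hofmann's theorem from \cite{H1}. The proof
given here needs none of these, nor the theorem of \cite{H2}.

Section \ref{prelim} fixes the notation and records one calculation with linear
maps. In Section \ref{pres} we consider the subgroup $G$ of $\Wh$ generated by
$\nu$ affine Weyl groups, one for each basis vector of the radical, which share
their finite Weyl group. The main point is that the commutators between their
translations need not be computed in $\Wh$. By symmetry, one may assume that one
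of the two translations is a fixed product of two reflections. If the commutator
is trivial in $\W$, then the other translation fixes the roots of both
reflections, so the commutator is already trivial in $\Wh$. Hence $\psi$ is
injective on $G$ (Proposition \ref{key}). The quotient $\Wh/G$ is an elementary
abelian $2$-group, and $\ker\psi$ embeds in it as the solution space of a linear
system (Proposition \ref{kernel}). All seven conditions can be read off from
this (Theorem \ref{main}).

Several ingredients come from earlier work, although we prove what we need of
them. The maps of Lemma \ref{eichler} are the Eichler--Siegel transformations,
used in this subject in \cite{Sa,A1}. The derivation of Coxeter relations from
conjugation relations is classical; see \cite{St,MP} and
\cite[Proposition 4.2]{H1}. The injectivity in Proposition \ref{key} is in
substance the index zero theorem of \cite{A1}. The centrality and invariance of
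commutators, and their vanishing for orthogonal roots, appear in
\cite[Lemmas 2.12--2.15]{AS3}, and the action of the finite Weyl group on the
root and coroot lattices is also used in \cite{H2}. The description of the orbits
goes back to \cite{A1}, and the central elements $z_J$ to \cite{A2,AS3}. The use
of parity characters to prove minimality follows \cite{H1} and
\cite[Lemma 2.9]{AS3}. What we contribute is the short proof of Proposition
\ref{key} and the reduction of the whole theorem to it.

\section{\bf Preliminaries}\label{prelim}

\subsection{\bf Roots and supporting classes}

Let $\V=\Vd\oplus\V^0$ be a finite dimensional real vector space with a positive
semidefinite symmetric form whose radical is $\V^0$. We assume
$\nu:=\dim\V^0\ge1$; see Remark \ref{last}(i) for $\nu=0$. For non-isotropic
$\al$ put $\al^\vee=2\al/(\al,\al)$. Let $\Rd$ be an irreducible finite root
system in $\Vd$, with $0\notin\Rd$, of type $X=B_\ell$ $(\ell\ge2)$, $C_\ell$
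$(\ell\ge3)$, $F_4$ or $G_2$. Its Weyl group $\Wd$ has two orbits on it, the set
$\Rd_1$ of short roots and the set $\Rd_2$ of long roots. Let $k\in\{2,3\}$ be
the ratio of their squared lengths. Fix a base $\dot\Pi$ of $\Rd$, and let
$\theta_1\in\Rd_1$ and $\theta_2\in\Rd_2$ be non-orthogonal members of $\dot\Pi$.

As in \cite{AS3}, we take an extended affine root system $R=R(X,S_1,S_2)$ of
nullity $\nu$ and twist number $t$ in the standard form of
\cite[Chapter II]{AABGP}. This means that
\begin{equation}\label{roots}
\Rx=(\Rd_1+S_1+\Lambda_2)\cup(\Rd_2+k\Lambda_1+S_2),
\end{equation}
where $\sg_1,\dots,\sg_\nu$ is a basis of $\V^0$,
\[
I_1=\{1,\dots,t\},\qquad I_2=\{t+1,\dots,\nu\},\qquad
\Lambda_j=\sum_{r\in I_j}\Z\sg_r,
\]
and the \emph{semilattice} $S_j\subseteq\Lambda_j$ contains $0$ and all $\sg_r$,
$r\in I_j$, and satisfies $S_j+2\Lambda_j=S_j$. Proportional elements of $\Rx$
are equal up to sign. For $r\in I_j$ we write $\bar r=j$. Put
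\[
\tau_J=\sum_{r\in J}\sg_r,\qquad
\supp(S_j)=\{J\subseteq I_j\mid \tau_J\in S_j\}.
\]
Each element of $S_j$ is congruent modulo $2\Lambda_j$ to $\tau_J$ for exactly
one $J\in\supp(S_j)$.

Let $Q_j$ be the lattice spanned by $\{\al^\vee\mid\al\in\Rd_j\}=\Wd\theta_j^\vee$.
The group $(Q_i,\theta_j)$ is generated by the Cartan integers
$(\al^\vee,\theta_j)$, $\al\in\Rd_i$, so
\begin{equation}\label{cartan}
(Q_2,\theta_1)=\Z,\qquad (Q_1,\theta_2)=k\Z,\qquad (Q_j,\theta_j)=m_j\Z.
\end{equation}
Here $m_j=2$ if any two non-proportional roots of $\Rd_j$ are orthogonal, and
$m_j=1$ otherwise. Thus $m_1=2$ exactly for $X=B_\ell$, and $m_2=2$ exactly for
$X=B_2$ and $X=C_\ell$. If $m_j=2$, then $\theta_j$ is the only simple root in
$\Rd_j$. Set
\[
\cK=\bigcup_{j:\;m_j=2}\{J\in\supp(S_j)\mid |J|\ge2\},\qquad
\cJ=\{J\in\cK\mid |J|\ge3\}.
\]
For $J\in\cK$ with $J\subseteq I_j$ let $\be_J=\theta_j+\tau_J$, and put
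\begin{equation}\label{Pi}
\Pi_0=\dot\Pi\cup\{\theta_{\bar r}+\sg_r\mid 1\le r\le\nu\},\qquad
\Pi=\Pi_0\cup\{\be_J\mid J\in\cK\}.
\end{equation}
The set $\Pi_0$ is a basis of $\V$. The sets $\Pi$ and $\cJ$ are those listed
type by type in \cite[(2.6), (2.18)]{AS3}.

\subsection{\bf Extended affine Weyl groups}

Extend the form to $\Vt=\V\oplus(\V^0)^*$ so that $(\V^0)^*$ is orthogonal to
itself and to $\Vd$, and pairs with $\V^0$ by evaluation. The Weyl group
$\W\subseteq GL(\Vt)$ is generated by the reflections
$w_\al(u)=u-(u,\al^\vee)\al$, $\al\in\Rx$. It preserves $\Rx$ and $\V$, and fixes
$\V^0$ pointwise. We write $[g,h]=g^{-1}h^{-1}gh$, and take products over a set
of integers in increasing order.

For $a\in\V$ and $\sg\in\V^0$ define linear maps of $\Vt$ by
\[
(a\wedge\sg)(u)=(a,u)\sg-(\sg,u)a,\qquad E(a,\sg)=\exp(a\wedge\sg).
\]
The maps $\sg_r\wedge\sg_s$, $r<s$, are linearly independent, as one sees by
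evaluating them on $(\V^0)^*$. They vanish on $\V$ and take values in $\V^0$, so
$(1+\omega)(1+\omega')=1+\omega+\omega'$ for $\omega,\omega'$ in their span.

\begin{lem}\label{eichler}
Let $a,b\in\V$, $\sg,\delta\in\V^0$, $\al\in\Rd$ and
$J\subseteq\{1,\dots,\nu\}$. Then
\begin{itemize}
\item[(i)] $E(a,\sg)v=v+(a,v)\sg$ for $v\in\V$, and
$w_{\al+\sg}w_\al=E(\al^\vee,\sg)$;
\item[(ii)] $E(a,\sg)E(b,\sg)=E(a+b,\sg)$ and
$[E(a,\sg),E(b,\delta)]=1+(a,b)\,\sg\wedge\delta$;
\item[(iii)] $\prod_{r\in J}E(a,\sg_r)=E(a,\tau_J)
\bigl(1+\frac12(a,a)\sum_{r,s\in J,\;r<s}\sg_r\wedge\sg_s\bigr)$.
\end{itemize}
\end{lem}

\begin{proof}
For $x=a\wedge\sg$ and $y=b\wedge\delta$ we have $xy(u)=-(a,b)(\delta,u)\sg$.
Hence $xy-yx=(a,b)\,\sg\wedge\delta$, and every product of three such maps is
zero. It follows that
\[
E(a,\sg)u=u+(a,u)\sg-(\sg,u)a-\tfrac12(a,a)(\sg,u)\sg .
\]
For $a=\al^\vee$ the right side is
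$w_\al u-\frac{2}{(\al,\al)}(u,\sg-\al)(\al+\sg)=w_{\al+\sg}w_\al u$. This gives
(i). It also follows that $e^xe^y=e^{x+y}\bigl(1+\frac12(xy-yx)\bigr)$, and that
the last factor commutes with all the maps $E(\cdot,\cdot)$. This gives (ii), and
(iii) by induction on $|J|$.
\end{proof}

We shall quote the following classical theorem
\cite[Sections 4.2, 4.3 and 4.6]{Hu}. Let $\Phi$ be a reduced irreducible finite
root system with Weyl group $W(\Phi)$, highest root $\tilde\theta$ and coroot
lattice $Q^\vee$. Then the affine Weyl group $Q^\vee\rtimes W(\Phi)$ is a Coxeter
group, whose Coxeter generators are the simple reflections and
$(\tilde\theta^\vee,w_{\tilde\theta})$. Recall also that $Q^\vee$ is spanned by
the coroots of the long roots.

\section{\bf Presentation by conjugation}\label{pres}

\begin{DEF}
The group $\Wh$ has generators $\hw_\al$, $\al\in\Rx$, and defining relations
\[
\hw_\al^2=1,\qquad \hw_\al\hw_\be\hw_\al=\hw_{w_\al(\be)}\qquad(\al,\be\in\Rx).
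\]
The epimorphism $\psi:\Wh\to\W$ sends $\hw_\al$ to $w_\al$. The group $\W$ has
the \emph{presentation by conjugation} if it is isomorphic to $\Wh$ as an
abstract group.
\end{DEF}

We let $\Wh$ act on $\Vt$ through $\psi$. The relations give $\hw_{-\al}=\hw_\al$
and
\begin{equation}\label{conj}
g\hw_\al g^{-1}=\hw_{g\al}\qquad(g\in\Wh,\ \al\in\Rx).
\end{equation}
In particular, \emph{an element of $\Wh$ that acts trivially on $\V$ is central}.
Consider the subgroups
\[
\dot G=\langle\hw_\al\mid\al\in\dot\Pi\rangle,\qquad
G_r=\langle\dot G,\ \hw_{\theta_{\bar r}+\sg_r}\rangle,\qquad
G=\langle G_1,\dots,G_\nu\rangle=\langle\hw_\al\mid\al\in\Pi_0\rangle .
\]
By \eqref{conj}, $\dot G$ contains $\hw_\al$ for all $\al\in\Rd$, and the elements
$\hw_{\al+\sg_r}$, $\al\in\Rd_{\bar r}$, are conjugate under $\dot G$. So by Lemma
\ref{eichler}(i) the image of $G_r$ in $GL(\V)$ is $Q_{\bar r}\rtimes\Wd$, where
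$a\in Q_{\bar r}$ acts by $v\mapsto v+(a,v)\sg_r$.

\begin{lem}\label{affine}
Each $G_r$ acts faithfully on $\V$. In particular $\dot G\cong\Wd$.
\end{lem}

\begin{proof}
Let $\Phi=\Rd$ if $\bar r=2$, and let $\Phi=\Rd_1\cup k^{-1}\Rd_2$, a rescaled
dual of $\Rd$, if $\bar r=1$. Then $\Phi$ has Weyl group $\Wd$, long roots
$\Rd_{\bar r}$ and coroot lattice $Q_{\bar r}$. Let $\tilde\theta\in\Rd_{\bar r}$
be its highest root and put $D=\dot\Pi\cup\{\tilde\theta+\sg_r\}$. The elements
$\hw_\al$, $\al\in D$, generate $G_r$, and their images are the Coxeter generators
of $Q_{\bar r}\rtimes\Wd$. It suffices to check that they satisfy the Coxeter
relations.

Suppose that $(w_\al w_\be)^n=1$ on $\V$. The word $(\hw_\al\hw_\be)^{n-1}\hw_\al$
is a palindrome of odd length, so by \eqref{conj} it equals $\hw_\gamma$ for some
$\gamma\in\Rx$. Then $w_\gamma=w_\be$ on $\V$. Hence $\gamma=\pm\be$ and
$(\hw_\al\hw_\be)^n=\hw_\gamma\hw_\be=1$.
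\end{proof}

For $a\in Q_{\bar r}$ let $T_r(a)$ be the unique element of $G_r$ that acts on
$\V$ by $v\mapsto v+(a,v)\sg_r$. By uniqueness, $T_r$ is a homomorphism and
\begin{equation}\label{T}
T_r(\al^\vee)=\hw_{\al+\sg_r}\hw_\al\quad(\al\in\Rd_{\bar r}),\qquad
wT_r(a)w^{-1}=T_r(wa)\quad(w\in\dot G).
\end{equation}
Moreover $\psi(T_r(a))=E(a,\sg_r)$, because by Lemma \ref{eichler} both sides are
homomorphisms in $a$ and they agree on the generators $\al^\vee$. Put
\[
\Gamma=\bigoplus_{r<s}\,(Q_{\bar r},\theta_{\bar s}^\vee)\;\sg_r\wedge\sg_s .
\]

\begin{pro}\label{key}
The map $\psi$ is injective on $G$. The elements of $\psi(G)$ that act trivially
on $\V$ are exactly those of $1+\Gamma$.
\end{pro}

\begin{proof}
Fix $r<s$ and write $\theta=\theta_{\bar s}$. For $a\in Q_{\bar r}$ and
$b\in Q_{\bar s}$ let $c(a,b)=[T_r(a),T_s(b)]$. By Lemma \ref{eichler}(ii),
\[
\psi(c(a,b))=1+(a,b)\,\sg_r\wedge\sg_s .
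\]
So $c(a,b)$ acts trivially on $\V$ and is central. Therefore $c$ is a homomorphism
in each variable, and $c(wa,wb)=c(a,b)$ for $w\in\Wd$ by \eqref{T}. Since
$\Wd\theta^\vee$ spans $Q_{\bar s}$, all values of $c$ lie in the group
\[
C_{rs}=\{c(a,\theta^\vee)\mid a\in Q_{\bar r}\}.
\]
Suppose that $\psi(c(a,\theta^\vee))=1$. Then $(a,\theta)=0$, so $T_r(a)$ fixes
the roots $\theta$ and $\theta+\sg_s$. By \eqref{conj} it commutes with
$\hw_{\theta+\sg_s}\hw_\theta=T_s(\theta^\vee)$, that is, $c(a,\theta^\vee)=1$.
Thus $\psi$ is injective on $C_{rs}$. As the $\sg_r\wedge\sg_s$ are linearly
independent, $\psi$ maps the central subgroup $C=\prod_{r<s}C_{rs}$
isomorphically onto $1+\Gamma$.

The group $G$ is generated by $\dot G$ and the groups $T_r(Q_{\bar r})$, which are
normalized by $\dot G$ and commute modulo $C$. So every $g\in G$ can be written as
$g=w\,T_1(a_1)\cdots T_\nu(a_\nu)\,z$ with $w\in\dot G$ and $z\in C$, and then
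\begin{equation}\label{action}
gv=wv+\sum_{r=1}^{\nu}(a_r,v)\sg_r\qquad(v\in\V).
\end{equation}
If $g$ acts trivially on $\V$, taking $v\in\Vd$ shows that all $a_r$ are zero and,
by Lemma \ref{affine}, that $w=1$. Hence $g\in C$, which proves both assertions.
\end{proof}

To pass from $G$ to $\Wh$, let $J\in\cK$, $J\subseteq I_j$, and put
\[
z_J=\hw_{\theta_j}\hw_{\be_J}\prod_{r\in J}T_r(\theta_j^\vee),\qquad
\omega_J=\frac{2}{(\theta_j,\theta_j)}\sum_{r,s\in J,\;r<s}\sg_r\wedge\sg_s .
\]
Lemma \ref{eichler}(i),(iii) gives $\psi(z_J)=1+\omega_J$. So $z_J$ acts trivially
on $\V$ and is central. Consequently
\begin{equation}\label{zJ}
\hw_{\be_J}\in z_JG\qquad\text{and}\qquad z_J^2\in G,
\end{equation}
where the second statement follows from the first because $\hw_{\be_J}^2=1$. For
$\ep\in\{0,1\}^{\cK}$ write $z^\ep=\prod_{J\in\cK}z_J^{\ep_J}$.

\begin{lem}\label{gen}
{\rm(i)} The elements $\hw_\al$, $\al\in\Pi$, generate $\Wh$. Every element of
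$\Wh$ has the form $gz^\ep$ with $g\in G$ and $\ep\in\{0,1\}^{\cK}$.

{\rm(ii)} If $\be\in\Pi$ has the length of $\theta_j$ and $m_j=2$, then
$\Pi\cap\W\be=\{\be\}$. This applies to every $\be_J$, $J\in\cK$.

{\rm(iii)} The center $Z(\W)$ is free abelian.
\end{lem}

\begin{proof}
(i) By \eqref{action} and \eqref{cartan}, the $G$-orbit of $\al+\sg$, where
$\al\in\Rd_j$ and $\sg\in\V^0$, is
\[
\Rd_1+\sg+m_1\Lambda_1+\Lambda_2\quad(j=1),\qquad
\Rd_2+\sg+k\Lambda_1+m_2\Lambda_2\quad(j=2).
\]
Compare this with \eqref{roots}. If $m_j=1$, the roots having the length of
$\theta_j$ form one $G$-orbit. If $m_j=2$, each of them is $G$-conjugate to
exactly one root $\theta_j+\tau_J$, $J\in\supp(S_j)$, and these are precisely the
members of $\Pi$ of that length. Thus $G\Pi=\Rx$, and (i) follows from
\eqref{conj} and \eqref{zJ}.

(ii) The $z_J$ act trivially on $\V$, so by (i) the $\W$-orbits are the $G$-orbits
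just described.

(iii) Let $w\in Z(\W)$. For each $\al\in\Rx$ we have $w_{w\al}=w_\al$, so
$w\al=\pm\al$. If $w\al=-\al$ for some $\al\in\Rd$, then $w$ sends the root
$\al+k\sg_1$ to $-\al+k\sg_1\ne\pm(\al+k\sg_1)$, which is impossible. Hence $w$
acts trivially on $\V$. By (i) and Proposition \ref{key}, $w$ lies in
$1+\Gamma+\sum_{J\in\cK}\Z\omega_J$. This is a finitely generated torsion-free
abelian group, so its subgroup $Z(\W)$ is free abelian.
\end{proof}

For $\be\in\Rx$, each defining relation of $\Wh$ involves an even number of
letters $\hw_\al$ with $\al\in\W\be$. So there is a homomorphism
\[
\chi_\be:\Wh\to\Z_2=\Z/2\Z,\qquad \chi_\be(\hw_\al)=1\iff\al\in\W\be .
\]

\begin{DEF}[{\cite[(2.21)]{AS3}}]
For $r<s$ let $\Delta(r,s)=2$ if $r$ and $s$ lie in the same $I_j$ and
$\{r,s\}\notin\supp(S_j)$, and let $\Delta(r,s)=1$ otherwise. A family
$\ep\in\{0,1\}^{\cJ}$ is an \emph{integral collection} if $\Delta(r,s)$ divides
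$\sum_{J\in\cJ,\;J\supseteq\{r,s\}}\ep_J$ for all $r<s$. The number of integral
collections is denoted by $\Inc(R)$.
\end{DEF}

\begin{pro}\label{kernel}
The homomorphism $\chi=(\chi_{\be_J})_{J\in\cK}:\Wh\to\Z_2^{\cK}$ maps $\ker\psi$
isomorphically onto
\[
\cE=\Bigl\{\ep\in\Z_2^{\cK}\;\Big|\;
\sum_{J\in\cK,\;J\supseteq\{r,s\}}\ep_J=0\ \text{ for all } r<s\Bigr\}.
\]
Moreover $|\ker\psi|=\Inc(R)$.
\end{pro}

\begin{proof}
Identify $\Z_2$ with $\{0,1\}$. By Lemma \ref{gen}(ii) and \eqref{zJ},
$\chi(gz^\ep)=\ep$ for $g\in G$. So $\ker\chi=G$, and $\chi$ is injective on
$\ker\psi$ by Proposition \ref{key}. An element $\ep$ lies in $\chi(\ker\psi)$ if
and only if $\psi(z^\ep)\in\psi(G)$. By the same proposition this means
\[
\sum_{J\in\cK}\ep_J\,\omega_J\in\Gamma .
\]
Compare the coefficients of $\sg_r\wedge\sg_s$. A pair contained in no $J\in\cK$
imposes no condition. For any other pair we have $r,s\in I_j$ with $m_j=2$. With
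$\kappa=2/(\theta_j,\theta_j)$, the condition is then
\[
\kappa\sum_{J\in\cK,\;J\supseteq\{r,s\}}\ep_J\ \in\ (Q_j,\theta_j^\vee)=2\kappa\Z .
\]
Hence $\chi(\ker\psi)=\cE$.

It remains to count $\cE$. If $\{r,s\}\in\cK$, then $\Delta(r,s)=1$, and the
equation for $r,s$ only expresses $\ep_{\{r,s\}}$, which occurs in no other
equation, in terms of the $\ep_J$, $J\in\cJ$. If $\{r,s\}\notin\cK$ but some
$J\in\cJ$ contains $r$ and $s$, then $\Delta(r,s)=2$ and the equation is the
divisibility condition for $r,s$. For all other pairs both conditions are empty.
So restriction to $\cJ$ is a bijection from $\cE$ onto the set of integral
collections.
\end{proof}

\begin{DEF}[{\cite{H1}}]
The root system $R$ is \emph{minimal} if, for every $\be\in\Rx$, the reflections
$w_\al$ with $\al\in\Rx\setminus\W\be$ generate a proper subgroup of $\W$.
\end{DEF}

A generating set of a group is called minimal if no proper subset of it generates
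the group.

\begin{thm}[{Azam--Shahsanaei \cite[Theorem 2.33]{AS3}}]\label{main}
For a reduced non-simply laced extended affine root system $R=R(X,S_1,S_2)$ as in
\eqref{roots}, the following conditions are equivalent.
\begin{itemize}
\item[(a)] The Weyl group $\W$ has the presentation by conjugation.
\item[(b)] The centers $Z(\Wh)$ and $Z(\W)$ are isomorphic.
\item[(c)] The center $Z(\Wh)$ is free abelian.
\item[(d)] The map $\psi$ is injective.
\item[(e)] The reflections $w_\al$, $\al\in\Pi$, form a minimal generating set of
$\W$.
\item[(f)] $\Inc(R)=1$.
\item[(g)] The root system $R$ is minimal.
\end{itemize}
\end{thm}

\begin{proof}
The implications (d)$\Rightarrow$(a)$\Rightarrow$(b) are trivial, and
(b)$\Rightarrow$(c) is Lemma \ref{gen}(iii). The group $\ker\psi$ is central, and
by Proposition \ref{kernel} it is finite of order $\Inc(R)$. This gives
(c)$\Rightarrow$(d) and (d)$\Leftrightarrow$(f).

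Suppose that (d) holds. Then each $\chi_\be$ is a homomorphism on $\W$. It is
nonzero on $w_\be$ and zero on every $w_\al$ with $\al\notin\W\be$, which proves
(g). For (e), the reflections in question generate $\W$ by Lemma \ref{gen}(i). Let
$\be\in\Pi$ have the length of $\theta_j$, and put
\[
\W_\be=\langle w_\al\mid\al\in\Pi\setminus\{\be\}\rangle .
\]
We must show that $w_\be\notin\W_\be$. If $m_j=2$, this holds because $\chi_\be$
vanishes on $\W_\be$, by Lemma \ref{gen}(ii). If $m_j=1$, then $\be\in\Pi_0$, and
each $\be_J$ is a linear combination of members of $\Pi_0$ of the other length. So
$\Pi\setminus\{\be\}$ lies in the hyperplane $U$ of $\V$ spanned by
$\Pi_0\setminus\{\be\}$. Now $\W_\be$ acts trivially on $\V/U$, while $w_\be$ acts
as $-1$. This proves (e).

Suppose that (d) fails, and take $1\ne gz^\ep\in\ker\psi$ with $g\in G$. By
Proposition \ref{key}, $\ep_J=1$ for some $J\in\cK$. By \eqref{zJ}, the group
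$\W_{\be_J}$ contains $\psi(G)$ and all $\psi(z_{J'})$ with $J'\ne J$. Since
$\psi(gz^\ep)=1$, it contains $\psi(z_J)$, and therefore $w_{\be_J}$. Thus
$\W_{\be_J}=\W$, and (e) fails. As $\Pi\setminus\{\be_J\}$ does not meet the orbit
$\W\be_J$, (g) fails too.
\end{proof}

Proposition \ref{kernel} also puts the criterion in the form that Hofmann found
for type $A_1$ in \cite{H3}, where he anticipated a role for it in types $B_\ell$
and $C_\ell$.

\begin{cor}
Let $\bar S_j$ be the image of $S_j$ in $\Lambda_j/2\Lambda_j$. Then $\W$ has the
presentation by conjugation if and only if, for each $j$ with $m_j=2$, the tensors
$x\otimes x$, $0\ne x\in\bar S_j$, are linearly independent over $\Z_2$.
\end{cor}

\begin{proof}
The nonzero elements of $\bar S_j$ are the classes of the $\tau_J$ with
$\emptyset\ne J\in\supp(S_j)$. Consider a relation
$\sum_J\ep_J\,\tau_J\otimes\tau_J=0$ modulo $2$. Its off-diagonal entries are the
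equations of $\cE$ for the pairs in $I_j$, and its diagonal entries only determine
the coefficients $\ep_{\{r\}}$. So $\cE$ is isomorphic to the direct sum of these
spaces of relations, taken over the $j$ with $m_j=2$.
\end{proof}

\begin{rem}\label{last}
(i) The assumption $\nu\ge1$ is implicit in \cite{AS3}, where $Z(\W)$ is taken to
be free abelian, and it cannot be dropped. For $\nu=0$ one has
$\Wh\cong\W=\Wd$ with center $\{\pm1\}$, so (c) fails while the other six
conditions hold.

(ii) If $X=F_4$ or $G_2$, or if $\nu\le2$, then $\cJ$ is empty and $\Inc(R)=1$. In
particular the nullity two theorem of \cite{A2}, for the types considered here, is
a consequence of the proof above.
\end{rem}

\end{document}
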